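\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\At}{At}

\begin{document}

\title[Symplectic forms, connections and projective structures]{The symplectic forms on the moduli of Riemann surfaces with connection and projective structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14H15, 14D21, 53D30}
\keywords{Projective structure, holomorphic connection, Goldman form, theta bundle, torsor}

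\begin{abstract}
Let $\mc H_g(r)$ be the moduli space of compact Riemann surfaces of genus $g$ carrying a theta characteristic, a projective structure, and a stable bundle of rank $r$ with a holomorphic connection. Biswas, Hurtubise and Roubtsov obtained a symplectic form on $\mc H_g(r)$ from the theta line bundle, and conjectured that it is a constant linear combination of two Goldman forms. We prove this for all $g\geq2$ and compute the constants. For $g\geq3$ we prove that every closed holomorphic $2$-form on a component of $\mc H_g(r)$ is a constant linear combination of three Goldman forms. This determines all holomorphic symplectic structures on $\mc H_g(r)$. It also shows that there is exactly one fiber-preserving holomorphic map from $\mc H_g(r)$ to the torsor of connections on the theta bundle. The bound on the genus is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

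Fix integers $g\geq2$ and $r\geq1$. Denote by $\mc M^\theta_g$ the moduli space of compact Riemann surfaces $X$ of genus $g$ with a theta characteristic $K_X^{1/2}$. Adding a stable vector bundle $F$ of rank $r$ and degree zero gives a moduli space $\mc B_g(r)$. Adding further a holomorphic connection $\nabla$ on $F$ and a projective structure $P$ on $X$ gives
$$
\gamma:\mc H_g(r)\longrightarrow\mc B_g(r).
$$
By \cite[Propositions 9.1 and 9.2]{BHR}, this is the space that Biswas, Hurtubise and Roubtsov constructed from connections on jet bundles.

The condition $H^0(X,F\otimes K_X^{1/2})\neq0$ defines a reduced divisor $\Theta\subset\mc B_g(r)$. Put $\mc L=\mc O(\Theta)$, and let $\mc C(\mc L)$ be the $T^*\mc B_g(r)$--torsor of connections on $\mc L$. The curvature $\Omega_{\mc L}$ of the tautological connection is a symplectic form on $\mc C(\mc L)$. The main theorems of \cite{BHR} identify $\mc H_g(r)$ with $\mc C(\mc L)$, and so make $\mc H_g(r)$ symplectic.

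Monodromy is a second source of $2$-forms. In a family of flat vector bundles $E$, a tangent vector $u_j$ to the base determines a class $a_j\in H^1(X,{\rm End}(E))$ with local coefficients. The Goldman form of the family \cite{Go} is the closed holomorphic form
\begin{equation}\label{gold}
\omega(u_1,u_2)=\frac1{2\pi i}\int_X\tr(a_1\wedge a_2).
\end{equation}
We get three such forms $\omega_F$, $\omega_{\det}$ and $\omega_P$ on $\mc H_g(r)$. They come from $F$, from $\det F$, and from the flat ${\rm SL}(2,\C)$--bundle $J^1(K_X^{-1/2})$ defined by $P$. Conjecture 9.3 of \cite{BHR} predicts that the symplectic form of $\mc H_g(r)$ is a constant linear combination of $\omega_F$ and $\omega_P$.

Our first result confirms this (see Proposition \ref{psi} and Theorem \ref{curv}):

\begin{theorem}\label{A}
For all $g\geq2$ and $r\geq1$, the Szeg\H o kernel defines an algebraic isomorphism $\Psi:\mc H_g(r)\to\mc C(\mc L)$ over $\mc B_g(r)$, and
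$$
\Psi^*\Omega_{\mc L}=\frac r6\,\omega_P-\omega_F.
$$
\end{theorem}

The main result says that the Goldman forms account for all closed holomorphic $2$-forms. No algebraicity, growth condition or compatibility with $\gamma$ is assumed (see Theorem \ref{class} and Corollary \ref{uniq}).

\begin{theorem}\label{B}
Let $g\geq3$ and $r\geq1$, and let $\mc H$ be a connected component of $\mc H_g(r)$.
\begin{enumerate}
\item Every closed holomorphic $2$-form on $\mc H$ is $a\,\omega_F+b\,\omega_{\det}+c\,\omega_P$ for unique constants $a,b,c$, where we take $b=0$ if $r=1$. It is symplectic if and only if $a(a+rb)c\neq0$.
\item There is no nonzero holomorphic $1$-form on $\mc H$.
\item $\Psi$ is the only holomorphic map $\mc H\to\mc C(\mc L)$ over $\mc B_g(r)$.
\end{enumerate}
\end{theorem}

All three statements fail for $g=2$, because the coarse space of $\mc M_2^\theta$ is affine and has infinitely many independent exact forms. Part (3) also shows that the torsor structure in \cite[Theorem 1.2]{BHR} has to be chosen with care; see Remark \ref{aff}.

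The isomorphism $\Psi$ is due to Ben-Zvi and Biswas \cite{BB} and, in another form, to Beilinson and Schechtman \cite{BS}. We rederive it to fix the constants. Theorem \ref{A} has several close predecessors. The Goldman form was compared with the cotangent form by Kawai \cite{Ka} for projective structures, and in \cite{BH}, \cite{Ta} for connections on a fixed curve. For simple groups, Ben-Zvi and Frenkel \cite{BF} decomposed the twisted cotangent bundle of the moduli of curves and bundles, and related the decomposition to isomonodromy. Eriksson, Freixas i Montplet and Wentworth \cite{EFW} constructed connections with Goldman curvature on the line bundles occurring in Deligne's Riemann--Roch isomorphism, and that isomorphism predicts the coefficient $r/6$.

We know of no earlier classification like Theorem \ref{B}. The nearest results concern the base and the Higgs fibers separately. Favale, Naranjo, Pirola and Torelli \cite{FNPT} proved that certain coverings of $\mc M_g$, $g\geq5$, have no holomorphic $1$-forms. Baraglia \cite{Ba} classified the vector fields on moduli spaces of Higgs bundles. We use ideas from both papers.

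Theorem \ref{A} is proved in Section \ref{s2}. Section \ref{s3} reduces Theorem \ref{B} to algebraic forms. Their leading terms are tensors on the moduli of curves or forms on Hitchin systems, which are studied in Sections \ref{s4} and \ref{s5}. Section \ref{s6} completes the proof. Moduli spaces are treated as orbifolds. After a level four structure is added they become smooth quasiprojective varieties, over which universal bundles exist \'etale locally.

\section{Integral kernels and a connection on the theta bundle}\label{s2}

\subsection{Two kernels}

Put $W=F\otimes K_X^{1/2}$ and $W^\vee=F^*\otimes K_X^{1/2}$, and let $\Delta\subset X\times X$ be the diagonal. Away from $\Theta$ there is a unique section $S$ of $(W\boxtimes W^\vee)(\Delta)$ with polar part ${\rm Id}/(z-w)$. This is the Szeg\H o kernel \cite{BB}.

The pair $(\nabla,P)$ gives a second kernel. Write locally $\nabla=d+A\,dz$, and let $Y$ be a flat frame, so that $Y'=-AY$. Let $\zeta$ be a projective coordinate, with Schwarzian derivative $R$ with respect to $z$. Then
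$$
k(z,w)=Y(z)Y(w)^{-1}\frac{\sqrt{d\zeta(z)}\sqrt{d\zeta(w)}}{\zeta(z)-\zeta(w)}
$$
is a section of $(W\boxtimes W^\vee)(\Delta)$ near $\Delta$, independent of $Y$ and $\zeta$. Its expansion is
\begin{equation}\label{exp}
\frac1{z-w}-A(w)+(z-w)\Big(\frac{A^2-A'}2+\frac R{12}\Big)(w)+O((z-w)^2).
\end{equation}

The tangent space of $\mc B_g(r)$ is $H^1(X,\At(W))$, where $\At(W)$ is the sheaf of first order operators on $W$ with scalar symbol. Let $C$ be the positively oriented boundary of any small coordinate disc. Every class in $H^1(X,\At(W))$ is represented by an operator
$$
\xi=v\partial_z+\tfrac12v'+\Xi
$$
that is holomorphic on an annulus around $C$, with $v$ scalar and $\Xi$ a matrix. Regluing the disc by the rule $f_{\rm in}=e^{t\xi}f_{\rm out}$ on sections gives a deformation of $(X,W)$. Its velocity at every small $t$ is represented by $\xi$.

A holomorphic section $\kappa$ of $W\boxtimes W^\vee$ near $\Delta$ gives a homomorphism $\At(W)\to K_X$, namely $\xi\mapsto\tr(\xi_z\kappa)|_\Delta$. Here $\xi_z$ acts on the first variable. By Serre duality, $\kappa$ defines the cotangent vector
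$$
\langle\xi,\kappa\rangle=\frac1{2\pi i}\oint_C\tr(\xi_z\kappa(z,w))\big|_{w=z}.
$$
Hence we have an algebraic section
$$
\alpha=\langle\,\cdot\,,S-k\rangle
$$
of $\gamma^*T^*\mc B_g(r)\subset T^*\mc H_g(r)$ over the complement of $\gamma^{-1}(\Theta)$.

We need the variations of the two kernels. From \eqref{exp}, after dropping the exact term $-\frac12(v\tr\dot A)'\,dz$, we get
\begin{equation}\label{dk}
\langle\xi,\dot k\rangle=\frac1{2\pi i}\oint_C\Big(\tr\big((vA-\Xi)\dot A\big)+\frac r{12}v\dot R\Big)dz.
\end{equation}
Under regluing by $\xi$, and for $w$ outside the disc, $\dot S(\cdot,w)$ is holomorphic on both sides of $C$, with jump $\dot S_{\rm in}-\dot S_{\rm out}=\xi S(\cdot,w)$. This determines it, since $H^0(X,W)=0$. So Cauchy's formula gives, outside the disc,
\begin{equation}\label{dS}
\dot S(z,w)=-\frac1{2\pi i}\oint_CS(z,x)\,\xi_xS(x,w).
\end{equation}

\subsection{The connection and its curvature}

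Let $\theta$ be the canonical section of $\mc L$.

\begin{proposition}[cf.\ \cite{BB}]\label{psi}
The formula $\nabla^{\mc L}\theta=\alpha\otimes\theta$ defines an algebraic connection on $\gamma^*\mc L$ over all of $\mc H_g(r)$. It is the pullback of the tautological connection by an isomorphism $\Psi:\mc H_g(r)\to\mc C(\mc L)$ over $\mc B_g(r)$.
\end{proposition}

\begin{proof}
For fixed $X$, the tangent space to a locus of constant $h^0(W)$ is annihilated by the Higgs fields $\phi\otimes\psi$, where $\phi\in H^0(W)$ and $\psi\in H^0(W^\vee)$. Such a product is nonzero if both factors are. So $h^0(W)=1$ at a general point of each component of $\Theta$. Near that point the cohomology of $W$ is computed by a complex $\mc O\xrightarrow{\tau}\mc O$ with $d\tau\neq0$, and $\tau$ is an equation for $\Theta$.

The obstruction to the existence of $S$ lies in the first direct image of $W$, which $\tau$ annihilates. Hence $T=\tau S$ extends across $\Theta$. Along $\Theta$ it has no pole on $\Delta$, so it equals some $\phi\boxtimes\psi$. It does not vanish identically along $\Theta$. Otherwise $S$ would extend, and its pairing with a nonzero section of $W^\vee$ would give a $1$-form with exactly one simple pole.

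Multiply \eqref{dS} by $\tau^2$ and let $\tau\to0$. We obtain $d\tau(\xi)\,T=\langle\xi,T\rangle\,T$ along $\Theta$. Thus $\tau\alpha=\langle\cdot,T-\tau k\rangle$ agrees with $d\tau$ at these points, and $\alpha-d\tau/\tau$ is regular there. By Hartogs' theorem, $\nabla^{\mc L}$ is regular everywhere.

The connection forms in local frames of $\mc L$ are sections of $\gamma^*T^*\mc B_g(r)$, so they define a morphism $\Psi$. By \eqref{dk} and Serre duality, changing $\nabla$ adjusts the restriction of this covector to $H^1(X,{\rm End}(F))$ simply transitively. With $\nabla$ fixed, changing $P$ does the same for the remaining part $H^0(X,K_X^2)$. So $\Psi$ is bijective, and hence an isomorphism.
\end{proof}

The zero locus of $\alpha$ is the Szeg\H o section of \cite[Section 7]{BHR}. Thus $\Psi$ takes that section to the connection for which $\theta$ is flat, which is the normalization used in \cite{BHR}.

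\begin{theorem}\label{curv}
The curvature of $\nabla^{\mc L}$ is $\frac r6\omega_P-\omega_F$.
\end{theorem}

\begin{proof}
It suffices to compute $d\alpha$ away from $\Theta$. Take tangent vectors $u_1,u_2$ at a point of $\mc H_g(r)$. Represent $d\gamma(u_j)$ by an operator $\xi_j$ along a circle $C_j$, where the two circles bound disjoint closed discs. Regluing both discs gives a two-parameter family in $\mc B_g(r)$. Lift it to $\mc H_g(r)$ so that the coordinate vector fields $\partial_1,\partial_2$ equal $u_1,u_2$ at the origin. Using the outer coordinates and frames throughout, we have
$$
d\alpha(u_1,u_2)=\langle\xi_2,\partial_1S-\partial_1k\rangle-\langle\xi_1,\partial_2S-\partial_2k\rangle.
$$
By \eqref{dS},
$$
\langle\xi_2,\partial_1S\rangle=-\frac1{(2\pi i)^2}\oint_{z\in C_2}\oint_{x\in C_1}\tr\big((\xi_{2,z}S(z,x))(\xi_{1,x}S(x,z))\big),
$$
which is symmetric in the two indices. Therefore
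\begin{equation}\label{da}
d\alpha(u_1,u_2)=\langle\xi_1,\partial_2k\rangle-\langle\xi_2,\partial_1k\rangle.
\end{equation}

Next we express \eqref{gold} in the same terms. Put $b_j=v_jA-\Xi_j$. Near $C_j$ the flat frames satisfy $(\partial_jY_{\rm in}-\partial_jY_{\rm out})Y^{-1}=-b_j$, so $(\partial_jA_{\rm in}-\partial_jA_{\rm out})dz=\nabla b_j$. Let $\chi_j$ be a cutoff function on the annulus, equal to $1$ on its inner side and to $0$ on its outer side. The class $a_j$ is represented by $\partial_jA_{\rm out}\,dz+\nabla(\chi_jb_j)$ on this annulus, and by $\partial_jA\,dz$ elsewhere. The product $a_1\wedge a_2$ vanishes off the two annuli, and Stokes' theorem gives
\begin{equation}\label{oF}
2\pi i\,\omega_F(u_1,u_2)=\oint_{C_2}\tr(b_2\,\partial_1A)\,dz-\oint_{C_1}\tr(b_1\,\partial_2A)\,dz.
\end{equation}

The same computation applies to $J^1(K_X^{-1/2})$, whose flat sections are the vectors $(y,y')$ with $y''+\frac12Ry=0$. In this case
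$$
A=\begin{pmatrix}0&-1\\R/2&0\end{pmatrix},\qquad
\Xi=\frac12\begin{pmatrix}-v'&0\\-v''&v'\end{pmatrix},
$$
so $\tr(b\dot A)=-\frac12v\dot R$. Hence
\begin{equation}\label{oP}
2\pi i\,\omega_P(u_1,u_2)=-\frac12\oint_{C_2}v_2\,\partial_1R\,dz+\frac12\oint_{C_1}v_1\,\partial_2R\,dz.
\end{equation}
Substituting \eqref{dk} in \eqref{da}, and comparing with \eqref{oF} and \eqref{oP}, gives the theorem.
\end{proof}

\begin{remark}\label{aff}
In \cite[Theorem 1.3]{BHR} the fibers of $\gamma$ are described by the second order operators $\nabla^2+R/2$, taken modulo $H^0(X,{\rm ad}(F)\otimes K_X^2)$. This gives them an affine structure in which
$$
t\longmapsto\big(\nabla+t\Phi,\ R-\tfrac2r\,t^2\tr\Phi^2\big)
$$
is an affine line for every Higgs field $\Phi$. By \eqref{dk}, its image under $\Psi$ has the quadratic term $-\frac13t^2\tr\Phi^2$. So $\Psi$ is not affine for this structure. For $g\geq3$, Theorem \ref{B}(3) shows that no other isomorphism is. The torsor structure in \cite[Theorem 1.2]{BHR} must therefore be understood as the one given by the kernels $k$, as in \cite{BB}.
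\end{remark}

\section{Algebraicity of holomorphic sections}\label{s3}

From now on $g\geq3$. Let $\E_j$ be the bundle on $\mc M_g$ with fiber $H^0(X,K_X^j)$, and let $\mc T=\E_2^*$ be the tangent bundle.

\subsection{Complete curves}

Let $M$ be the moduli variety of curves with symplectic level four structure. Its normalized Satake compactification $M^*$ has boundary of codimension two. A general complete intersection curve $B\subset M^*$ therefore lies in $M$, and $\pi_1(B)\to\pi_1(M)$ is surjective \cite[Part II, 1.2]{GM}.

By Fujita's theorem, $\E_1|_B$ is the sum of an ample bundle and a flat bundle coming from a sub-local system of $H^1(X,\C)$; see \cite{CD}. The monodromy is irreducible, so $\E_1|_B$ is ample. By Noether's theorem $\Sym^j\E_1\to\E_j$ is generically surjective, so every $\E_j|_B$ is ample. These curves cover a dense subset of $M$. Consequently
\begin{equation}\label{neg}
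H^0(M,\mc O)=\C,\qquad H^0(M,\E_{j_1}^*\otimes\cdots\otimes\E_{j_n}^*)=0\quad(n\geq1).
\end{equation}

On a normal variety, holomorphic sections of a reflexive sheaf extend across subsets of codimension two \cite{Se}. So, by GAGA on $M^*$, holomorphic sections of torsion-free coherent algebraic sheaves on $M$ are algebraic. The same holds for vector bundles on the pullback $\mc B$ of $\mc B_g(r)$ to $M$. Indeed, $\mc B$ has complement of codimension at least two in the relative moduli space of semistable bundles. That space is normal and projective over $M$, so we may extend the section and take the direct image.

\subsection{A growth lemma}

The next argument is modeled on the use of pseudoconcavity for automorphic forms \cite{AG}.

\begin{lemma}\label{grow}
Let $Z$ be a holomorphic affine bundle over a connected complex manifold $Y$, modeled on a vector bundle $V$. Assume that there is a nonempty open set $V^\circ\subset V$ such that each point of $V^\circ$ can be joined to each nonempty open subset of $V$ by a compact irreducible curve in $V$. Let $L$ be a line bundle on $Y$. Then every holomorphic section $s$ of the pullback of $L$ to $Z$ is polynomial on the fibers.
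\end{lemma}

\begin{proof}
Choose a small closed coordinate ball $K\subset V$ with $2K\subset V^\circ$. Near its image in $Y$, fix a section $\sigma_0$ of $Z$ and a frame of $L$. Put
$$
N(\rho)=\max\{|s(\sigma_0+tx)|:\ x\in K,\ |t|=\rho\}.
$$

Take $x_0\in2K$, and join it to the interior of $K$ by a compact curve. Normalize this curve and remove a small disc. We get a compact bordered Riemann surface $\Sigma$, an interior point $p$, and a map $u:\Sigma\to V$, holomorphic near $\Sigma$, with $u(p)=x_0$ and $u(\partial\Sigma)\subset{\rm int}\,K$. The graph of $u$ is Stein and has trivial normal bundle. By the tubular neighborhood theorem \cite[Section 3.3]{Fo}, $u$ extends to a holomorphic family $u(\cdot,w)$, with $w$ in a small ball, such that $w\mapsto u(p,w)$ is locally biholomorphic. On the Stein domain of this family, the pullback of $L$ is trivial and the pullback of $Z$ has a section $\sigma$.

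Apply the maximum principle on $\Sigma$ to $s(\sigma+tu)$. Wherever $\sigma_0$ is defined,
$$
\sigma+tu=\sigma_0+t\big(u+t^{-1}(\sigma-\sigma_0)\big).
$$
For small $w$ and large $|t|$, the term in parentheses lies in $K$ along $\partial\Sigma$, and its values at $p$ cover a fixed neighborhood of $x_0$. So $|s(\sigma_0+tx)|\leq C_0N(|t|)$ on that neighborhood, with $C_0$ independent of $t$.

As $2K$ is compact, $N(2\rho)\leq C_1N(\rho)$ for all large $\rho$. Hence $t\mapsto s(\sigma_0+tx)$ is a polynomial of bounded degree for $x\in K$. The lemma follows by analytic continuation.
\end{proof}

\begin{lemma}\label{gg}
An ample bundle $E$ on a smooth projective curve $B$ becomes globally generated on some finite cover of $B$.
\end{lemma}

\begin{proof}
After a first cover, the Harder--Narasimhan slopes $\mu_1>\cdots>\mu_l>0$ are integers. We claim that any nonzero $e\in E_b$ is a value of a section on some cover.

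Split the filtration near a point $p\neq b$, and there twist the $j$-th summand by $\mc O(-(\mu_j-\mu_l)p)$. The resulting subsheaf is semistable of slope $\mu=\mu_l$ and agrees with $E$ near $b$. So we may assume that $E$ is semistable, of rank $n$ say. On the bundle of lines in $E$, let $H=c_1(\mc O(1))$ and let $f$ be the class of a fiber. By semistability, $H+(\mu+\epsilon)f$ is ample for rational $\epsilon>0$. For small $\epsilon$,
$$
H\cdot(H+(\mu+\epsilon)f)^{n-1}=-\mu+(n-1)\epsilon<0.
$$
A complete intersection curve through $[e]$ thus gives a cover on which $e$ lies in a line subbundle of positive degree. Some power of this line bundle has a section that is nonzero at the given point. Extracting a root of it proves the claim.

On a Galois cover, $E$ is therefore generated by sections above a Zariski neighborhood of $b$. Finitely many such neighborhoods cover $B$.
\end{proof}

\begin{proposition}\label{gaga}
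Every holomorphic section of an algebraic vector bundle on $\mc H_g(r)$ is algebraic.
\end{proposition}

\begin{proof}
We work over $M$. Since $\gamma$ is affine and $\mc B$ is quasiprojective, the bundle embeds in a sum of line bundles $\gamma^*L$. So let $s$ be a section of $\gamma^*L$. Regard $\gamma$ as an affine bundle on which Higgs fields act through $\nabla$ and quadratic differentials act through $P$. It suffices to show that $s$ is polynomial on the fibers lying over a general curve $B\subset M$. Then, by Baire's theorem and analytic continuation, it is polynomial of bounded degree on all fibers. It is thus a holomorphic section of an algebraic vector bundle on $\mc B$, and so is algebraic.

Let $V$ be the model vector bundle over $\mc B\times_MB$. Consider
$$
h:V\longrightarrow\mc A=\Big(\E_2\oplus\bigoplus_{j=1}^r\E_j\Big)\Big|_B,
$$
given by the quadratic differential and the Hitchin map. Allowing all semistable Higgs bundles extends $h$ to a projective morphism $\overline V\to\mc A$ \cite{Si}, whose general fiber is a Jacobian \cite{BNR}. The variety $\overline V$ is irreducible, and $\overline V\setminus V$ has codimension at least two because $g\geq3$ \cite{Hi}, \cite{Fa}.

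We may replace $B$ by a finite cover. After a first cover, $\mc A(-p)\oplus\mc O(p)$ is ample for a point $p$, and we apply Lemma \ref{gg} to it. Then $\Lambda=H^0(B,\mc A)$ generates $\mc A$, and the sections vanishing at any given point generate $\mc A$ generically.

Pull $\overline V$ back by the smooth surjection $\Lambda\times B\to\mc A$, and consider the general fiber over $\Lambda$. We find a dense Zariski open set $\Lambda^\circ$ with the following property. For $\lambda\in\Lambda^\circ$, the part $\overline V_\lambda$ of $\overline V$ over the graph of $\lambda$ is irreducible and projective, and $\overline V_\lambda\setminus V$ has codimension at least two in it. By Bertini's theorem, any two points of $\overline V_\lambda\cap V$ lie on a complete irreducible curve in $V$.

Let $V^\circ$ be the union of the sets $\overline V_\lambda\cap V$, $\lambda\in\Lambda^\circ$. It is open. For $x\in V^\circ$, the graphs from $\Lambda^\circ$ through $h(x)$ cover a dense Zariski open subset of $\mc A$. Hence the corresponding $\overline V_\lambda$ reach every nonempty open subset of $V$. Now Lemma \ref{grow} applies.
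\end{proof}

\section{Tensors on the moduli space of curves}\label{s4}

Let $\mc M$ be the orbifold of curves with symplectic level two structure. It covers both components of $\mc M_g^\theta$. A section of a bundle $\mc V$ over $\mc M$ can be viewed as a multivalued section over $\mc M_g$. The elementary symmetric functions of its branches are sections $e_j$ of $\Sym^j\mc V$ over $\mc M_g$.

Separating Dehn twists and squares of nonseparating ones act trivially modulo two. So near a point of $\Mb_g$ the branches become single-valued once we take square roots of the parameters of the nonseparating nodes. We extend $\E_j$ to $\Mb_g$ using the dualizing sheaf. Then $\E_2$ is the logarithmic cotangent bundle.

\subsection{Extension to the boundary}

The next lemma is a variant of the Koecher principle for Teichm\"uller modular forms; compare \cite{CFG}.

\begin{lemma}\label{ext}
Let $\mc V$ be $\bigwedge^2\E_2$, or $\Sym^m\mc T\otimes\E_l$ with $m\geq0$ and $l\in\{1,2\}$. The branches of any section of $\mc V$ over $\mc M$ have no poles along the boundary of $\Mb_g$.
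\end{lemma}

\begin{proof}
We use the standard test curves \cite[Section 3.F]{HM}. For $1\leq i\leq g/2$, attach a fixed pointed curve of genus $i$ at a moving point $x$ of a curve $C$ of genus $g-i$. This family meets only the boundary divisor $\Delta_i$, and $\delta_i\cdot C=2-2(g-i)\leq-2$. For $i=0$, glue $x$ to a fixed point $y$ on a curve $C$ of genus $g-1$. Here $\delta_0\cdot C=2-2g\leq-4$. In each case the family can be taken through a general point of $\Delta_i$.

We claim that the maximal slope satisfies $\mu_{\max}(\mc V|_C)<2$. The bundle $\E_1|_C$ is an extension of trivial bundles, and $\mu_{\max}(\mc T|_C)\leq0$ because $\E_2$ is nef \cite{Ko}. So it is enough to show that $\mu_{\max}(\E_2|_C)<1$. The double residue at the moving node maps $\E_2|_C$ to $\mc O_C$. Apart from a trivial summand, its kernel is a bundle $\mc W$ with general fiber $H^0(C,K_C^2(x))$ or $H^0(C,K_C^2(x+y))$. Evaluation at a large finite set $D\subset C\setminus\{y\}$ embeds $\mc W$ in $\bigoplus_{p\in D}\mc O_C(p)$. A stable subsheaf of slope at least one would thus be isomorphic to $\mc O_C(p)$ for some $p\in D$. This cannot hold for two disjoint sets $D$, and the claim follows.

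Let $k_i$ be the largest pole order of a branch along $\Delta_i$. Then $k_i\in\mathbb Z$ for $i\geq1$, and $k_0\in\frac12\mathbb Z$. If $k_i>0$, some $e_j$ has a pole of order exactly $jk_i$. For $i\geq1$, restricting its leading coefficient to $C$ gives
$$
\mu_{\max}(\mc V|_C)+k_i\,\delta_i\cdot C\geq0.
$$
So $k_i<1$, a contradiction. There are now no poles on the other divisors, so the same inequality applies to $i=0$. It gives $k_0<\frac12$, again a contradiction.
\end{proof}

\subsection{Vanishing results}

\begin{proposition}\label{tens}
The following hold.
\begin{enumerate}
\item $H^0(\mc M,\Sym^m\mc T\otimes\E_1)=0$ for all $m\geq0$.
\item $H^0(\mc M,\Sym^m\mc T\otimes\E_2)$ is $\C\cdot{\rm Id}$ for $m=1$, and is zero for $m\geq2$.
\item $H^0(\mc M_g^\theta,\Omega^2)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First take $m\geq1$ and $l\in\{1,2\}$. A section $s$ of $\Sym^m\mc T\otimes\E_l$ assigns to a quadratic differential $q$ an element $s(q)\in H^0(X,K_X^l)$. Suppose that $q$ has simple zeros and generates a Teichm\"uller curve. Such differentials are dense, since they include those with rational period coordinates. On a finite cover of the completed Teichm\"uller curve, the differentials span a line bundle $Q\subset\E_2$, and their zeros are sections $x_\nu$ of the stable family. By \cite[Proposition 4.2]{CM} and its proof,
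$$
\deg Q=3\deg x_\nu^*\omega>0,
$$
where $\omega$ is the relative dualizing sheaf. By Lemma \ref{ext}, $s$ gives a regular homomorphism $Q^m\to x_\nu^*\omega^l$. It vanishes, because $l<3m$.

So $s(q)$ vanishes at all $4g-4$ zeros of $q$. For $l=1$ this forces $s=0$. For $l=2$ it gives $s(q)\wedge q=0$ identically, so $s(q)=f(q)q$ for a section $f$ of $\Sym^{m-1}\mc T$. Now (2) follows from \eqref{neg}.

Next let $s\in H^0(\mc M,\E_1)$. For $0\leq p\leq g$, put $n=g-p$, and let $\iota_p:\Mb_{p,2n}\to\Mb_g$ glue the marked points in pairs. We show by induction on $p$ that all branches of $s$ vanish on the image of $\iota_p$.

A hyperelliptic involution fixes the level structure and acts on $\E_1$ by $-1$. So the $e_j$ vanish on the closure of the hyperelliptic locus. This closure meets the image of $\iota_0$. Moreover $\iota_0^*\E_1$ is trivialized by residues, so the sections $\iota_0^*e_j$ are constant. This settles $p=0$.

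Let $p\geq1$. On $\Mb_{p,2n+1}$, evaluation at the last point turns $s$ into a multivalued section of the cotangent line $\psi$ at that point. By induction and Lemma \ref{ext}, its branches vanish to order at least $\frac12$ along $\Delta_0$. If one of them is nonzero, the symmetric functions show that $\psi-\frac12\delta_0$ is $\mathbb Q$--effective. Following Pandharipande \cite{Pa}, we intersect with $\psi^{d-1}$, where $d=3p-2+2n$. The string equation and the Witten--Kontsevich theorem \cite{Kon} give
$$
\psi^d=\frac1{24^p\,p!},\qquad
\delta_0\cdot\psi^{d-1}=\frac12\cdot\frac1{24^{p-1}(p-1)!}=12p\,\psi^d.
$$
Hence $(\psi-\frac12\delta_0)\cdot\psi^{d-1}<0$, which is impossible as $\psi$ is nef. This proves (1).

Finally, let $\eta$ be a holomorphic $2$-form on a component of $\mc M_g^\theta$. Choose a smooth projective normal crossing compactification $\widetilde M$ of $M$, dominating $\Mb_g$ and $M^*$, which is \'etale over the locus of compact type. By Lemma \ref{ext}, $\eta$ is logarithmic on $\widetilde M$. So it is closed and is determined by its cohomology class \cite{De}. For $g\geq5$, Putman's theorem \cite{Pu} says that $H^2(\mc M,\C)$ is spanned by $c_1(\E_1)$. This class is nonzero on the curve $B$, whereas $\eta|_B=0$. Hence $\eta=0$.

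Suppose that $g=3$ or $4$. Let $\Sigma\subset\widetilde M$ be the inverse image of a general complete intersection surface in $M^*$. The only boundary strata of $M^*$ of codimension two come from $\Delta_1$. So $\Sigma\setminus M$ consists of test curves $C$ of genus $g-1$ lying over $\Delta_1$. The residue of $\eta$ along a divisor over $\Delta_1$ is closed. Its class on $C$ is therefore fixed by a finite index subgroup of ${\rm Sp}(2g-2,\mathbb Z)$, so the residue restricts to zero on $C$. Thus $\eta|_\Sigma$ is holomorphic.

The map $H^2(M,\C)\to H^2(\Sigma\cap M,\C)$ is injective \cite[Part II, 1.2]{GM}. By strictness, $[\eta]\in F^2W_2H^2(M,\C)$, which means that $\eta$ is holomorphic on $\widetilde M$. It is then holomorphic on a smooth projective model of the given component of $\mc M_g^\theta$. For $g=3,4$ both components are unirational \cite{DK}, \cite{TZ}, \cite{FV}. So $\eta=0$.
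\end{proof}

\section{Connections with trivial determinant}\label{s5}

In this section $r\geq2$. Let $N_X$ be the moduli space of stable bundles of rank $r$ with trivial determinant on $X$. Let $\mc D_X\to N_X$ be the $T^*N_X$--torsor of connections inducing the trivial connection on the determinant. The variety $N_X$ is the smooth locus of a unirational projective variety with Gorenstein rational singularities \cite{DN}. Hence it has no nonzero algebraic forms of positive degree \cite[Theorem 5.1]{GKKP}.

We use the following properties of the Hitchin map
$$
h:T^*N_X\longrightarrow\mc A_X=\bigoplus_{j=2}^rH^0(X,K_X^j);
$$
see \cite{Hi}, \cite{BNR}, \cite{Ba}. The complement of $T^*N_X$ in the moduli space of Higgs bundles has codimension at least two. On that space $h$ is a proper equidimensional Lagrangian fibration, with a Prym variety as general fiber. It is submersive at line bundles on integral spectral curves, and the other spectral curves form a set of codimension at least two. In particular, all regular functions on $T^*N_X$ come from $\mc A_X$.

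Let $\vartheta$ be the Liouville form. The next lemma is a case of Baraglia's classification \cite{Ba}, and we include a proof.

\begin{lemma}\label{bar}
If $X$ is not hyperelliptic, every algebraic $1$-form $\beta$ on $T^*N_X$ is $(h^*f)\vartheta+h^*\mu$, where $f$ is a polynomial and $\mu$ is a polynomial $1$-form on $\mc A_X$.
\end{lemma}

\begin{proof}
The vector field symplectically dual to $\beta$ acts on regular functions, so it descends to a polynomial vector field $v$ on $\mc A_X$. It extends over the complete smooth fibers by Hartogs' theorem. Hence the Prym variety does not vary to first order along $v$, and neither does the Jacobian of the spectral curve $\pi:\widetilde X\to X$.

Since $\widetilde X$ covers $X$, it is not hyperelliptic. By the infinitesimal Torelli theorem, the normal field $v$ of $\widetilde X\subset T^*X$ lifts to a section of $T(T^*X)|_{\widetilde X}$. This bundle is an extension of $\pi^*TX$ by $\pi^*K_X$. Its sections form the space $H^0(X,K_X)\oplus\C$ of translations and dilations. The trace condition excludes translations. So $v$ is a multiple of the Euler field of $\mc A_X$. The factor is a polynomial, because the Euler field vanishes only at the origin.

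After subtracting the corresponding multiple of $\vartheta$, the dual vector field is vertical, and hence translation invariant on the general fiber. So $\beta=h^*\mu$ with $\mu$ rational. The map $h$ is submersive at some point over the general point of every divisor, so $\mu$ has no poles.
\end{proof}

\begin{lemma}\label{one}
Every closed algebraic $1$-form on $\mc D_X$ is zero.
\end{lemma}

\begin{proof}
By \eqref{dk} and Proposition \ref{psi}, $\mc D_X$ is isomorphic, as an affine bundle, to the bundle of connections on $\mc L|_{N_X}$. Trivialize $\mc L$ over contractible open sets $U_i$, with transition functions $g_{ij}$. This identifies $\mc D_X|_{U_i}$ with $T^*U_i$, where the form has a primitive that is polynomial on the fibers, of degree $m$ say.

Suppose that $m\geq1$. The leading terms glue to a function $f$ that comes from $\mc A_X$, so $m\geq2$. The terms $f_i$ of degree $m-1$ satisfy
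$$
f_i-f_j=\pm X_f(\log g_{ij}),
$$
where $X_f$ is the Hamiltonian vector field of $f$. Thus $X_f$ lifts to a first order operator on the pullback of $\mc L$. On a general Prym variety this pullback extends to an ample bundle, the restriction of the theta bundle of $\widetilde X$. The operator extends by Hartogs' theorem. But no nonzero vector field on an abelian variety lifts to an ample line bundle. So $X_f=0$, a contradiction.

Hence the form comes from $N_X$, and is zero.
\end{proof}

\section{Classification of symplectic forms}\label{s6}

\subsection{Closed two-forms}

We begin with two observations.

Consider an algebraic form on an affine bundle with fiber coordinates $y$. Its \emph{weight} is its total degree $m$ in $y$ and $dy$. The terms of degree $m$ give a well defined homogeneous form on the model vector bundle, called the leading part. If a $2$-form is closed, so is its leading part $\eta_m$. For $m\geq1$ we then have $\eta_m=d\beta$, where $m\beta$ is the contraction of $\eta_m$ with the Euler field. A form of weight zero comes from the base.

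Next consider a smooth surjective morphism with connected fibers, and a closed algebraic $2$-form $\eta$ that restricts to zero on the fibers. Let $v$ be a tangent vector of the base. Contracting $\eta$ with local lifts of $v$ gives a well defined closed algebraic $1$-form $\sigma(v)$ on the fiber. If all $\sigma(v)$ vanish, then $\eta$ comes from the base.

\begin{theorem}\label{class}
Every closed holomorphic $2$-form $\eta$ on a component $\mc H$ of $\mc H_g(r)$ is a constant linear combination of $\omega_F$, $\omega_{\det}$ and $\omega_P$.
\end{theorem}

\begin{proof}
All four forms are algebraic by Proposition \ref{gaga}. Let $\mc P$, $\mc J$ and $\mc D$ be the spaces over $\mc M$ whose fibers are the projective structures on $X$, the group $\mc J_X$ of line bundles with connection, and $\mc D_X$. For $r=1$ take $\mc D=\mc M$ and omit Step 1. The tensor product gives an \'etale surjection
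$$
\mc P\times_{\mc M}\mc J\times_{\mc M}\mc D\longrightarrow\mc H,
$$
by which we pull back all forms. The group $\mc J_X$ is the universal vector extension of the Jacobian, so its regular functions are constant \cite{Br}. Its algebraic forms are therefore translation invariant. They are determined by their cohomology classes, since $\mc J_X\cong(\C^*)^{2g}$ analytically.

\emph{Step 1: the fibers $\mc D_X$.} Let $m$ be the largest weight of the restrictions of $\eta$ to these fibers, and suppose that $m\geq1$. By Lemma \ref{bar}, the primitive $\beta$ of the leading part is $(h^*f)\vartheta+h^*\mu$, with $f$ of weight $m-1$ and $\mu$ of weight $m$. The map $(f,\mu)\mapsto\beta$ is injective for every $X$, because $\vartheta$ is nonzero on a general Hitchin fiber. So $(f,\mu)$ is regular on all of $\mc P\times_{\mc M}\mc J$, including the hyperelliptic locus.

This pair is a section of the pullback of a bundle $\mc W_m$ on $\mc M$. We have $\mc W_1=\mc O$. For $m\geq2$, the bundle $\mc W_m$ is a summand of a sum of nonempty tensor products of the $\E_j^*$. The section is constant along $\mc J_X$, and its leading term along $\mc P$ is a section of some $\Sym^n\mc T\otimes\mc W_m$. By \eqref{neg}, $m=1$ and $f$ is constant.

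Thus the restrictions have weight at most one, and their part of weight one is a fixed multiple of $d\vartheta$. If that multiple is zero, they come from $N_X$ and so vanish. This applies also to $\omega_F$, which is nonzero on $\mc D_X$. After subtracting a multiple of $\omega_F$, we may assume that $\eta$ vanishes on all $\mc D_X$. By Lemma \ref{one}, it then comes from $\mc P\times_{\mc M}\mc J$.

\emph{Step 2: the fibers $\mc J_X$.} The class of $\eta$ on $\mc J_X$ is invariant under monodromy, so it is a constant multiple of the intersection form. After subtracting a multiple of $\omega_{\det}$, we may assume that $\eta$ vanishes on these fibers. Then $v\mapsto\sigma(v)$ is an algebraic $1$-form on $\mc P$. It takes values in the flat bundle $\mathbb H$ with fiber $H^1(X,\C)$, which is an extension of $\E_1^*$ by $\E_1$.

The form $\sigma$ is closed. Indeed, in monodromy coordinates $x_j$ on $\mc J_X$ we have $\eta=\sum\sigma_j\wedge d\log x_j+\eta'$, where $\eta'$ involves no $dx_j$. For vectors $v,v'$ tangent to $\mc P$, the equation $d\eta=0$ shows that $\sum d\sigma_j(v,v')\,d\log x_j$ is exact on $\mc J_X$. Hence all $d\sigma_j$ vanish.

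On the fibers of $\mc P\to\mc M$, the form $\sigma$ is the differential of a polynomial. If this is nonconstant, its leading term is a nonzero section of $\Sym^n\mc T\otimes\mathbb H$ with $n\geq1$. That is excluded by \eqref{neg} and Proposition \ref{tens}(1). So $\sigma$ comes from $\mc M$. By a theorem of Hain \cite[Proposition 5.2]{Ha}, the first cohomology of the level two mapping class group vanishes for $g\geq3$, with coefficients in either $\C$ or $H^1(X,\C)$. Therefore $\sigma$ is the covariant derivative of a holomorphic section of $\mathbb H$ over $\mc M$. This section is zero, again by \eqref{neg} and Proposition \ref{tens}(1). So $\sigma=0$, and $\eta$ comes from $\mc P$.

\emph{Step 3: the space $\mc P$.} This is an affine bundle modeled on $T^*\mc M$. Suppose that $\eta$ has weight $m\geq1$, with leading part $d\beta$. The restriction of $\beta$ to the fibers is a section of $\Sym^{m-1}\mc T\otimes\mc T$, so it vanishes by \eqref{neg}. Thus $\beta$ is a section of $\Sym^m\mc T\otimes\E_2$. By Proposition \ref{tens}(2), $m=1$ and $\beta$ is a constant multiple of the Liouville form.

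The form $\omega_P$ is nondegenerate on $\mc P$, so it does not have weight zero. After subtracting a multiple of it, $\eta$ comes from $\mc M$. All the forms subtracted are defined on $\mc H$, so $\eta$ in fact comes from $\mc M_g^\theta$. It vanishes by Proposition \ref{tens}(3).
\end{proof}

Let $r\geq2$. Monodromy identifies $\mc H$ locally with a product of three character varieties, for the groups ${\rm SL}(r,\C)$, $\C^*$ and ${\rm SL}(2,\C)$; for the last factor see \cite{He}. Their symplectic forms are $\omega_F-\frac1r\omega_{\det}$, $\omega_{\det}$ and $\omega_P$. For $r=1$ the first factor is absent. This gives the uniqueness of $a,b,c$ and the nondegeneracy criterion, and completes the proof of Theorem \ref{B}(1).

\subsection{Uniqueness of the isomorphism}

\begin{corollary}\label{uniq}
Every holomorphic $1$-form on $\mc H$ vanishes, and $\Psi$ is the only holomorphic map $\mc H\to\mc C(\mc L)$ over $\mc B_g(r)$.
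\end{corollary}

\begin{proof}
Let $\nu$ be a holomorphic $1$-form, and write $d\nu=a\omega_F+b\omega_{\det}+c\omega_P$. Suppose that $r\geq2$. By Theorem \ref{curv}, the class of $\omega_F$ on $\mc D_X$ is a nonzero multiple of $c_1(\mc L)$. This class is nonzero, since $N_X$ contains complete curves and $\mc L$ is ample on them. So $a=0$. For any $r$, restriction to $\mc J_X$ now shows that $d\nu=c\omega_P$.

Choose a complete curve in $\mc B$ that dominates $B$. Lift it smoothly to $\mc H$, taking $P$ to be the Fuchsian projective structure. The integral of $\omega_P$ over the lift is a nonzero multiple of the Weil--Petersson area of $B$ \cite{Go}. Hence $c=0$.

So $\nu$ is closed, and it is algebraic by Proposition \ref{gaga}. It vanishes on $\mc D_X$ by Lemma \ref{one}. It vanishes on $\mc J_X$, because its class there is invariant under monodromy. It vanishes on the fibers of $\mc P\to\mc M$ by \eqref{neg}. Thus it comes from $\mc M$, where it is exact by Hain's theorem. By \eqref{neg} it is zero.

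Two holomorphic maps $\mc H\to\mc C(\mc L)$ over $\mc B_g(r)$ differ by a section of $\gamma^*T^*\mc B_g(r)$. This is a holomorphic $1$-form on $\mc H$, so the maps coincide.
\end{proof}

We do not know whether every holomorphic $2$-form on $\mc H_g(r)$, $g\geq3$, is closed.

\end{document}
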